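\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}
\title{A short proof of the phase transition\\ for testing geometry in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of telling a random geometric graph $G(n,p,d)$ on the sphere $\Sph$ from an Erd\H{o}s--R\'enyi graph $G(n,p)$. Bubeck, Ding, Eldan, and R\'acz proved that this is possible when $p$ is fixed and $d\ll n^3$, possible when $p=c/n$ and $d\ll\log^3 n$, and impossible for every $p$ when $d\gg n^3$. We give a short, self-contained proof of all three statements. Impossibility follows from an entropy comparison between the latent inner products and independent variables with the same marginals. Applied to four vertices, this comparison also bounds the variance of the signed triangle count. The only other estimate is a lower bound on the probability of a triangle, valid for all densities and dimensions. The proof uses no random matrix theory, Gaussian approximation, or spherical harmonics.
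\end{abstract}

\section{Introduction}

A network is often modeled by placing its vertices in a latent space and joining those that lie close together. When this space has high dimension, the graph may carry no trace of it. The dimension at which this happens is the subject of a testing problem introduced by Bubeck, Ding, Eldan, and R\'acz~\cite{BDER16}, in which a graph $G$ on $[n]$ is observed and the hypotheses are
\[
H_0: G\sim G(n,p), \qquad\qquad H_1: G\sim G(n,p,d).
\]
In $G(n,p)$ the edges are independent and have probability $p$. To sample $G(n,p,d)$, draw $X_1,\dots,X_n$ independently and uniformly from the unit sphere $\Sph\subset\R^d$, and join $i\ne j$ when $\langle X_i,X_j\rangle\ge t$. The threshold $t=t_{p,d}$ is chosen so that this event has probability $p$.

\medskip

The tests of~\cite{BDER16} count triangles and \emph{signed triangles}. With $A$ the adjacency matrix of $G$ and $S=\{i,j,k\}$ ranging over the triples of vertices, these statistics are
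\begin{align*}
T(G)&=\sum_S T_S, & T_S&=A_{ij}A_{ik}A_{jk},\\
\tau(G)&=\sum_S\tau_S, & \tau_S&=(A_{ij}-p)(A_{ik}-p)(A_{jk}-p).
\end{align*}
We keep both tests and simplify their analysis, and we replace the proof that testing is impossible for $d\gg n^3$. Throughout we take $d\ge2$.\footnote{For $d=1$ the only density in $(0,1)$ that the model allows is $p=1/2$. The graph is then a disjoint union of at most two cliques, so every $\tau_S$ equals $1/8$. Under $H_0$, $\tau$ has mean zero and variance at most $n^3$, so Theorem~\ref{th:main}(a) is immediate.}

\subsection{Related work}

The high-dimensional model was first studied by Devroye, Gy\"orgy, Lugosi, and Udina~\cite{DGLU11}. The impossibility proof in~\cite{BDER16} expands the ratio of the Wishart and GOE densities; see also~\cite{JL15,RR19}, and~\cite{Mey26} for a non-asymptotic version. It then needs a second argument to account for the lengths of the Gaussian vectors and for the gap between spherical and Gaussian thresholds. Bubeck and Ganguly~\cite{BG18} brought the chain rule for relative entropy to the Wishart problem. Liu and R\'acz~\cite{LR23} used the chain rule for noisy geometric graphs, and theirs is the most direct earlier route to the $n^3$ bound that we know. It too passes through a Gaussian model, at the cost of additional error terms, one of which depends on $p$.

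Our impossibility proof borrows from several sources. Applying the chain rule one edge at a time, together with Gram--Schmidt orthogonalization, is due to Brennan, Bresler, and Nagaraj~\cite{BBN20}, who work with the edge indicators. The variables that the orthogonalization isolates are the classical partial correlations~\cite{Joe06}. Cao and Zhu~\cite{CZ25} compare the joint density of finitely many spherical inner products with the product of its marginals, which is also our reference law.

\medskip

On the detection side, the triangle estimate of~\cite{BDER16} is proved separately for $p<1/2$, $p=1/2$, $p>1/2$, and very small $d$. Later estimates for signed triangles appear in~\cite{LMSY22,BB24}, and in~\cite{BLY26} by way of Gegenbauer polynomials. We take two ideas from~\cite{BDER16}: the overlap of two caps is monotone in the distance between their centers, and it can be studied by slicing the sphere into circles. There the slicing gives an upper bound on the slope of the overlap, whereas we use it for a lower bound. The resulting formula~\eqref{eq:g} is a spherical analogue of Plackett's identity~\cite{Pla54}, and the same planar projection is used in~\cite{Hu26}.

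\medskip

Much stronger results are now known, with longer proofs. Liu, Mohanty, Schramm, and Yang~\cite{LMSY22} showed that testing is impossible for $p=c/n$ and $d\gg\log^{36}n$. The threshold $d\asymp(np\log(1/p))^3$ was established in successively wider ranges of vanishing $p$ in~\cite{HMS26,DMSWX26a,DMSWX26b}. Mao and Wee~\cite{MW26} found the limiting total variation distance when $p$ is fixed and $d\asymp n^3$. We use none of these results.

\subsection{Contributions and content of the paper}

Our purpose is to give a simpler proof of the main theorem of~\cite{BDER16}, which reads as follows.

\begin{theorem}[Bubeck, Ding, Eldan, and R\'acz]\label{th:main}
\leavevmode
\begin{enumerate}[(a)]
\item If $p\in(0,1)$ is fixed and $d/n^3\to0$, then $\TV(G(n,p),G(n,p,d))\to1$.
\item If $c>0$ is fixed and $d/\log^3n\to0$, then $\TV(G(n,c/n),G(n,c/n,d))\to1$.
\item If $d/n^3\to\infty$, then $\sup_{p\in[0,1]}\TV(G(n,p),G(n,p,d))\to0$.
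\end{enumerate}
\end{theorem}

Applying a statistic cannot increase total variation distance, so parts (a) and (b) follow from the next two statements. We prove them in Sections~\ref{sec:dense} and~\ref{sec:sparse}.

\begin{theorem}\label{th:dense}
For each $p\in(0,1)$ there is a constant $C_p$ such that, for all $n\ge3$ and $d\ge2$,
\[
\TV\bigl(\tau(G(n,p)),\tau(G(n,p,d))\bigr)\ge1-C_p\Bigl(\frac d{n^3}+\frac{\sqrt d}{n^2}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{th:sparse}
If $c>0$ is fixed, $p=c/n$, and $d/\log^3n\to0$, then $\TV\bigl(T(G(n,p)),T(G(n,p,d))\bigr)\to1$.
\end{theorem}

Both rest on one inequality for the probability of a triangle, Lemma~\ref{lem:triangle} in Section~\ref{sec:triangle}. We write the excess of this probability over $p^3$ as the covariance of two increasing functions of a single inner product. Such a covariance is the mean of a nonnegative variable, so it can be bounded below on any convenient event, and there are no error terms to control.

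\medskip

For part (c), let $R=(\langle X_j,X_k\rangle)_{1\le j<k\le n}$, and let $R^*$ have independent entries with the same marginals as $R$. Thresholding at $t_{p,d}$ turns $R$ into $G(n,p,d)$ and $R^*$ into exactly $G(n,p)$. It is therefore enough to compare $R$ with $R^*$, a problem in which $p$ does not appear. We write $\KL$ for relative entropy, with natural logarithms.

\begin{theorem}\label{th:gram}
If $d>n\ge2$, then
\begin{equation}\label{eq:KL}
\KL(R\,\|\,R^*)\le\frac{1}{d-n}\binom n3 .
\end{equation}
Consequently, for all $n,d\ge2$,
\begin{equation}\label{eq:TV}
\sup_{p\in[0,1]}\TV\bigl(G(n,p),G(n,p,d)\bigr)\le\sqrt{n^3/d}.
\end{equation}
\end{theorem}

The proof, in Section~\ref{sec:lower}, does not depend on Sections~\ref{sec:dense} and~\ref{sec:sparse} or on Lemma~\ref{lem:triangle}. Its key step is that the differential entropy of a coordinate of a uniform unit vector can only decrease as the dimension grows from $3$. This removes the need to estimate any normalizing constant. The case $n=4$ of~\eqref{eq:TV} also replaces the geometric variance estimate of~\cite{BDER16} in the proof of Theorem~\ref{th:dense}. To our knowledge, these two shortcuts and Lemma~\ref{lem:triangle} are new. We do not revisit the further results of~\cite{BDER16} on Wishart matrices and dimension estimation, as Theorem~\ref{th:main} does not need them.

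\section{The probability of a triangle}\label{sec:triangle}

Let $Z=Z_d$ be the first coordinate of a uniform point on $\Sph$, so that $Z$ has the law of $\langle X_1,X_2\rangle$. For $p\in(0,1)$ we have $|t|<1$, and in $G(n,p,d)$ we define
\[
\Delta:=\E[A_{12}A_{13}A_{23}]-p^3,\qquad\qquad \lambda:=\E\bigl[Z\ind{Z\ge|t|}\bigr].
\]

\begin{lemma}\label{lem:triangle}
For all $p\in(0,1)$ and $d\ge2$,
\[
\Delta\ge\frac{(1-p)\,d\,\lambda^3}{9\sqrt{1-t^2}}.
\]
\end{lemma}

We first collect the standard facts about the sphere that are used in the paper.

\paragraph{Projections.}
Project a uniform point of $\Sph$ onto a fixed subspace of dimension $m$. The direction of the projection is uniform, and it is independent of the component orthogonal to the subspace. Its length $\rho_m$ satisfies $\rho_m^2\sim\mathrm{Beta}(\frac m2,\frac{d-m}2)$, with $\rho_d=1$. In particular, $Z_d$ has a density $f_d(x)\propto(1-x^2)^{(d-3)/2}$ on $(-1,1)$, and
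\begin{equation}\label{eq:beta}
\P(\rho_2^2>y)=(1-y)^{(d-2)/2}\quad(0\le y<1),\qquad\qquad
\E\rho_m^{-2}=\frac{d-2}{m-2}\quad(3\le m\le d).
\end{equation}
Integrating $xf_d(x)$ over $[|t|,1]$ and over $[0,1]$ gives
\begin{equation}\label{eq:lambda}
2\lambda=\E|Z|\,(1-t^2)^{(d-1)/2},\qquad\text{where}\qquad \frac1{2\sqrt d}\le\E|Z|\le\frac1{\sqrt d}.
\end{equation}
The upper bound holds because $\E Z^2=1/d$. For the lower bound, a standard Gaussian vector $Y\in\R^d$ satisfies $\sqrt{2/\pi}=\E|Y_1|=\E\|Y\|\,\E|Z|\le\sqrt d\,\E|Z|$.

\paragraph{Independence.}
In $G(n,p,d)$, the subgraphs induced by two vertex sets with at most one common vertex are independent. Indeed, if $i$ is the common vertex, they are independent given $X_i$, and by rotation invariance their conditional laws do not depend on $X_i$. In particular, any two distinct edges are independent.

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
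Put $s=|t|$. For unit vectors $u,v$ with $\langle u,v\rangle=x$, let
\[
g(x):=\P\bigl(\langle u,X_3\rangle\ge s,\ \langle v,X_3\rangle\ge s\bigr).
\]
Project $X_3$ onto a plane containing $u$ and $v$. Given the length $\rho_2$ of the projection, the two constraints confine its direction to arcs centered at $u$ and at $v$. Each arc has length $\ell=2\arccos(s/\rho_2)\le\pi$, where $\ell=0$ if $\rho_2\le s$, and their overlap has length $(\ell-\arccos x)_+$. For $\theta\in(0,\pi)$ we have $\ell>\theta$ exactly when $\rho_2\cos(\theta/2)>s$. Substituting $y=\cos\theta$, we obtain
\begin{equation}\label{eq:g}
g(x)=\frac1{2\pi}\int_{\arccos x}^{\pi}\P(\ell>\theta)\,d\theta
=\frac1{2\pi}\int_{-1}^x\P\Bigl(\rho_2^2>\frac{2s^2}{1+y}\Bigr)\frac{dy}{\sqrt{1-y^2}}.
\end{equation}
Thus $g$ is nondecreasing. For $y\ge s^2$ we have $1-y^2\le2(1-s^2)$, and by~\eqref{eq:beta} the last probability is at least
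\[
\Bigl(\frac{1-s^2}{1+s^2}\Bigr)^{(d-2)/2}\ge(1-s^2)^{d-2}.
\]
For $x\in[s,1]$ we also have $x-s^2\ge x(1-s)\ge x(1-s^2)/2$. Hence, for such $x$,
\begin{equation}\label{eq:slope}
g(x)-g(s^2)\ge\frac{(1-s^2)^{d-1}}{4\sqrt2\,\pi\sqrt{1-s^2}}\,x\ge\frac{d\lambda^2}{\sqrt2\,\pi\sqrt{1-s^2}}\,x,
\end{equation}
where the second step uses $(1-s^2)^{d-1}\ge4d\lambda^2$, from~\eqref{eq:lambda}.

Now take $Z=\langle X_1,X_2\rangle$. If $t\ge0$, then $\E[A_{13}A_{23}\mid X_1,X_2]=g(Z)$. If $t<0$, then $g(Z)$ is the conditional probability that both edges are absent (take $u=-X_1$ and $v=-X_2$), so the conditional expectation is $g(Z)+2p-1$. In either case, since $\E[A_{13}A_{23}]=p^2$,
\[
\Delta=\Cov(A_{12},A_{13}A_{23})=\Cov\bigl(\ind{Z\ge t},g(Z)\bigr)=\E\Bigl[\ind{Z'<t\le Z}\bigl(g(Z)-g(Z')\bigr)\Bigr],
\]
where $Z'$ is an independent copy of $Z$. The variable in the last expectation is nonnegative, so we may restrict it to the event that $Z\ge s$ and $Z'<\min\{t,0\}$. On this event $g(Z')\le g(s^2)$, and $\P(Z'<\min\{t,0\})=\min\{1-p,1/2\}\ge(1-p)/2$. By~\eqref{eq:slope},
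\[
\Delta\ge\frac{1-p}2\,\E\Bigl[\ind{Z\ge s}\bigl(g(Z)-g(s^2)\bigr)\Bigr]\ge\frac{(1-p)\,d\lambda^3}{2\sqrt2\,\pi\sqrt{1-s^2}}.
\]
Since $2\sqrt2\,\pi<9$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{th:dense}}\label{sec:dense}

Write $N=\binom n3$. We compare the means of $\tau$ in the two models with its standard deviations.

\subsection{The means}

In $G(n,p)$ we have $\E\tau=0$. In $G(n,p,d)$, expanding the product and using the pairwise independence of edges gives $\E\tau_S=\Delta$, so $\E\tau=N\Delta$. Let $q=\min\{p,1-p\}=\P(Z\ge|t|)$. By~\eqref{eq:lambda},
\[
\lambda=q\,\E\bigl[Z\bigm|Z\ge|t|\bigr]\ge q\,\E\bigl[Z\bigm|Z\ge0\bigr]=q\,\E|Z|\ge\frac q{2\sqrt d},
\]
and Lemma~\ref{lem:triangle} yields
\begin{equation}\label{eq:mean}
\Delta\ge\frac{q^4}{72\sqrt d}.
\end{equation}

\subsection{The variances}

In $G(n,p)$ we have $\E[\tau_S\tau_{S'}]=0$ whenever $S\ne S'$. Since $|\tau_S|\le1$, it follows that $\Var(\tau)\le N$.

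In $G(n,p,d)$, the variables $\tau_S$ and $\tau_{S'}$ are independent if $|S\cap S'|\le1$. If $|S\cap S'|=2$, then $\tau_S\tau_{S'}$ is a function of a four-vertex graph, is bounded by $1$ in absolute value, and has mean zero under $G(4,p)$. So~\eqref{eq:TV}, applied with four vertices, gives
\[
\Cov(\tau_S,\tau_{S'})=\E[\tau_S\tau_{S'}]-\Delta^2\le2\,\TV\bigl(G(4,p),G(4,p,d)\bigr)\le\frac{16}{\sqrt d}.
\]
Each $S$ has $3(n-3)$ such partners $S'$, and therefore $\Var(\tau)\le N(1+48n/\sqrt d)$.

\subsection{The test}

Reject $H_0$ when $\tau\ge N\Delta/2$. By Chebyshev's inequality and~\eqref{eq:mean}, the two error probabilities add up to at most
\[
\frac{4N(2+48n/\sqrt d)}{(N\Delta)^2}\le C_p\Bigl(\frac d{n^3}+\frac{\sqrt d}{n^2}\Bigr).
\]
This proves Theorem~\ref{th:dense}. Theorem~\ref{th:main}(a) follows because $\sqrt d/n^2\le\sqrt{d/n^3}$. \qed

\section{Proof of Theorem~\ref{th:sparse}}\label{sec:sparse}

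Let $p=c/n$ and $\nu=\E\,T(G(n,p,d))=\binom n3(p^3+\Delta)$. We first show that $\nu\to\infty$. The hypothesis forces $n\to\infty$, so we may assume that $p<1/2$. Then $t>0$, and $tp\le\lambda\le p$ by the definition of $\lambda$.

Put $w=t^2/(1-t^2)$. By~\eqref{eq:lambda} and $d\le\log^3n$, for large $n$,
\[
e^{-dw/2}\le(1+w)^{-(d-1)/2}=(1-t^2)^{(d-1)/2}\le4\sqrt d\,p\le n^{-1/2},
\]
so that $w\ge(\log n)/d$. Since $w^{3/2}/(1+w)$ is increasing in $w$, Lemma~\ref{lem:triangle} gives
\[
\frac{18\Delta}{p^3}\ge\frac{d\,t^3}{\sqrt{1-t^2}}=\frac{d\,w^{3/2}}{1+w}\ge\frac{\log^{3/2}n}{\sqrt d+(\log n)/\sqrt d}\longrightarrow\infty .
\]
As $\binom n3p^3\to c^3/6$, we conclude that $\nu\to\infty$.

The rest is the second moment argument of~\cite{BDER16}. In $G(n,p,d)$, the variables $T_S$ and $T_{S'}$ are independent if $|S\cap S'|\le1$, while
\[
\E[T_{\{1,2,3\}}T_{\{1,2,4\}}]\le\E[T_{\{1,2,3\}}A_{14}]=p\,\E T_{\{1,2,3\}}.
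\]
Hence $\Var(T)\le(1+3np)\nu=(1+3c)\nu$. Reject $H_0$ when $T\ge\nu/2$. Under $H_1$, Chebyshev's inequality bounds the error probability by $4(1+3c)/\nu$. Under $H_0$ we have $\E T\le c^3/6$, so Markov's inequality bounds it by $c^3/(3\nu)$. Both bounds tend to zero. \qed

\section{Proof of the lower bound}\label{sec:lower}

We use three textbook properties of relative entropy~\cite{PW25}. The first is Gibbs' inequality $\KL\ge0$, and the second is Pinsker's inequality $\TV\le\sqrt{\KL/2}$. The third is the chain rule combined with convexity: if $W=(W_1,\dots,W_M)$ is a random vector, $\mu$ is a probability measure on $\R$, and each $\cF_e$ is a $\sigma$-field for which $W_1,\dots,W_{e-1}$ are measurable, then
\begin{equation}\label{eq:chain}
\KL\bigl(\cL(W)\,\|\,\mu^{\otimes M}\bigr)\le\sum_{e=1}^M\E\,\KL\bigl(\cL(W_e\mid\cF_e)\,\|\,\mu\bigr).
\end{equation}
Here $\cL$ denotes the (conditional) law. Let $h_m:=-\E\log f_m(Z_m)$ be the differential entropy of $Z_m$, which is finite.

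\begin{lemma}\label{lem:entropy}
If $3\le m\le d$, then $h_d\le h_m$.
\end{lemma}

\begin{proof}
Projecting $\Sph$ onto its first $m$ coordinates couples the two variables so that $Z_d=\rho_mZ_m$, and thus $|Z_d|\le|Z_m|$. Since $m\ge3$, the density $f_m(x)$ is nonincreasing in $|x|$. Together with Gibbs' inequality, this gives
\[
h_d\le-\E\log f_m(Z_d)\le-\E\log f_m(Z_m)=h_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gram}]
Order the pairs $j<k$ lexicographically, and fix one of them. Let $\Pi$ be the orthogonal projection onto $\{X_1,\dots,X_{j-1}\}^\perp$, a subspace which almost surely has dimension $m=d-j+1\ge3$. Let $\cF$ be generated by the points $X_i$ with $i\ne k$, together with $X_k-\Pi X_k$. The only earlier entries of $R$ that involve $X_k$ are $R_{ik}=\langle X_i,X_k-\Pi X_k\rangle$ for $i<j$, so all earlier entries are $\cF$-measurable.

Write
\[
R_{jk}=a+bV,\qquad a=\langle X_j,X_k-\Pi X_k\rangle,\qquad b=\|\Pi X_j\|\,\|\Pi X_k\|,
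\]
where $V$ is the cosine of the angle between $\Pi X_j$ and $\Pi X_k$. Both $a$ and $b$ are $\cF$-measurable, since $\|\Pi X_k\|^2=1-\|X_k-\Pi X_k\|^2$. Given $\cF$, the direction of $\Pi X_k$ is uniform in the range of $\Pi$, so $V$ has density $f_m$. Thus $R_{jk}$ has conditional density $b^{-1}f_m((x-a)/b)$, while its unconditional density is $f_d$. By Lemma~\ref{lem:entropy},
\[
\E\,\KL\bigl(\cL(R_{jk}\mid\cF)\,\|\,\cL(Z_d)\bigr)=\E\log\frac{f_m(V)}{b\,f_d(R_{jk})}=h_d-h_m-\E\log b\le-\E\log b .
\]
The points $X_j$ and $X_k$ are independent of $\Pi$, so each factor of $b$ has the law of $\rho_m$. By~\eqref{eq:beta} and $j\le n-1$,
\[
-\E\log b=\E\log\rho_m^{-2}\le\E\rho_m^{-2}-1=\frac{j-1}{d-j-1}\le\frac{j-1}{d-n}.
\]
Since $\sum_{j<k}(j-1)=\binom n3$, summing over the pairs in~\eqref{eq:chain} proves~\eqref{eq:KL}.

For~\eqref{eq:TV} we may assume that $d>n^3$, and then $d-n\ge d/2$. For every $p$, the graphs $G(n,p,d)$ and $G(n,p)$ are the images of $R$ and $R^*$ under the same thresholding map. Pinsker's inequality therefore gives
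\[
\TV\bigl(G(n,p),G(n,p,d)\bigr)\le\TV(R,R^*)\le\sqrt{\frac{n^3}{6d}}.
\]
This proves Theorem~\ref{th:gram}, and with it Theorem~\ref{th:main}(c).
\end{proof}

\end{document}
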